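# Globally Optimal Monetary Policy Can Be Chaotic at Every Discount Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard model of optimal monetary policy combines a quadratic loss with a forward-looking Phillips curve. Gomes, Mendes, Mendes and Sousa Ramos (2007) made the curve nonlinear and reported chaos in simulations of a system obtained from the first-order conditions. We study the paths that minimize the loss globally, for any discount factor in $(0,1)$, and prove three results. (i) For the curves they simulate, optimal policy converges monotonically, so their attractors do not describe it. (ii) For an explicit convex cubic curve with a small linear term, and a small positive inflation target, optimal policy produces recurrent booms. A closed-form threshold separates two regimes. Below it, the timing of booms has positive entropy for almost every initial inflation rate and, when initial inflation is free, for almost every target. Above it, every optimal path converges to a cycle. (iii) Every smooth interval map is conjugate to a restriction of the third iterate of the optimal policy, for some Phillips curve whose slope is arbitrarily close to a constant.

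## Introduction

In the New Keynesian model of Clarida et al. (1999) and Woodford (2003), a Central Bank that can commit and faces no shocks steers inflation to its target. Gomes et al. (2007), henceforth GMMS, argued that a nonlinear Phillips curve overturns this conclusion and leads to chaos. Their evidence for chaos is numerical, and they do not check that the simulated paths minimize the loss.

To our knowledge, that gap has not been closed. Benhabib et al. (2002) and Barnett et al. (2022) obtain chaos under prescribed interest rate rules. Karadi et al. (2024) and Harding et al. (2026) study how optimal policy responds to shocks when the Phillips curve is nonlinear. Optimal chaos is known in growth models (Boldrin and Montrucchio, 1986). There it can be robust (Majumdar and Mitra, 1994) and compatible with mild discounting (Nishimura et al., 1994; Mitra and Sorger, 1999), but preferences and technology are chosen for the purpose. Kamihigashi (2011) proves aperiodicity for almost all parameter values in problems where choices are discrete by assumption.

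In this paper the loss is the usual quadratic one and all choices are continuous. We first show that the GMMS example is not optimal. We then prove that globally optimal policy is chaotic for a simple convex Phillips curve, on an open set of parameters, and we find the exact boundary between chaos and cycles in the limit of a small target. Finally, we show that a slight bend in the linear curve can make any smooth interval dynamics optimal.

## 1 The Model

As in GMMS, the economy is deterministic and agents have perfect foresight. The Central Bank minimizes

$$
L=\frac12\sum_{t\ge0}\beta^t\left[\alpha(x_t-x^*)^2+(\pi_t-\pi^*)^2\right]
\quad\text{subject to}\quad \pi_t=F(x_t)+\beta\pi_{t+1}.
$$

Here $x_t$ is the output gap, $\pi_t$ is inflation, $\alpha>0$, $0<\beta<1$ and $x^*\ge0$. The Phillips curve $F$ is an increasing homeomorphism of $\mathbb R$ with $F(0)=0$. The nominal interest rate is unconstrained, so the IS equation only determines the rate that supports a given path.

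Put

$$
k=\frac1{1-\beta},\qquad u_t=\pi_t-\beta\pi_{t+1}=F(x_t),\qquad W(u)=\frac\alpha2\left(F^{-1}(u)-x^*\right)^2 .
$$

Then $L=\sum\beta^t[\frac12(\pi_t-\pi^*)^2+W(u_t)]$. An *optimal path* minimizes $L$ over all real sequences with the same $\pi_0$. A *Ramsey plan* minimizes $L$ with $\pi_0$ free. Both exist, because constant paths have finite loss and the sublevel sets of $L$ are compact under pointwise convergence. If $x_0$ is also given, as in GMMS, then $\pi_1$ is given and the problem starts one period later.

In every case below $W$ is $C^1$. With $m_t=W'(u_t)=\alpha(x_t-x^*)/F'(x_t)$, the first-order condition is

$$
m_t=m_{t-1}+\pi^*-\pi_t,\qquad t\ge1. \tag{1}
$$

A Ramsey plan also satisfies (1) at $t=0$, with $m_{-1}=0$. We write $\bar u=(1-\beta)\pi^*$, $\bar x=F^{-1}(\bar u)$ and $\bar m=W'(\bar u)$ for the steady state.

### 1.1 The nonlinear case

We consider two families. The first joins the two branches used by GMMS:

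$$
F(x)=\lambda\left[(x^*)^\phi+\operatorname{sgn}(x-x^*)\,|x-x^*|^\phi\right],\qquad \lambda,\phi>0. \tag{2}
$$

The second is

$$
F(x)=\varepsilon x+\lambda(x-x^*)_+^2+\mu(x-x^*)_+^3,\qquad \varepsilon,\lambda,\mu>0, \tag{3}
$$

where $y_+=\max(y,0)$. This curve is $C^1$, convex and strictly increasing. For small $\varepsilon$ it is nearly flat in a slack economy and steepens in a tight one, an asymmetry stressed by Benigno and Eggertsson (2023).

Wherever $F$ is twice differentiable and $F'>0$,

$$
W''(F(x))=\alpha\,\frac{F'(x)-(x-x^*)F''(x)}{F'(x)^3}. \tag{4}
$$

A convex Phillips curve can therefore make the Bank's problem nonconvex, and then (1) does not imply optimality.

## 2 Local and global dynamics

We measure irregular timing by entropy. For $\sigma\in\{0,1\}^{\mathbb N}$, consider the weak limit points of the empirical measures of its shifts. The *entropy* $H(\sigma)$ is the infimum of their Kolmogorov–Sinai entropies. Eventually periodic sequences have $H=0$.

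We use Theorem 2 of Bowen (1973), specialized to the full shift. Give $\{0,1\}^{\mathbb N}$ the metric $\exp(-n)$, where $n$ is the first index of disagreement. Then the Hausdorff dimension satisfies

$$
\dim\{\sigma:H(\sigma)<\theta\}\le\theta. \tag{5}
$$

### 2.1 The case: power curve with $\phi<2$

**Proposition 1.** *Let $F$ be given by (2) with $0<\phi<2$. From every $\pi_0$ the optimal path is unique, and $\pi_t$ and $x_t$ converge monotonically to $\pi^*$ and $\bar x$. Every bounded solution of (1) converges in the same way.*

*Proof.* $W$ is a multiple of $|u-F(x^*)|^{2/\phi}$, so it is $C^1$ and strictly convex. This gives uniqueness.

Take a solution of (1) with finite loss, and put $\zeta_t=\pi_t-\pi^*$ and $a_t=m_t-\bar m$. Then $a_t$ has the sign of $\zeta_t-\beta\zeta_{t+1}$, and $a_t=a_{t+1}+\zeta_{t+1}$.

Suppose that $\zeta_t\ge0\ge a_t$, not both zero. Then $\zeta_{t+1}\ge\zeta_t/\beta$, $\zeta_{t+1}>0$ and $a_{t+1}<0$. By induction $\zeta$ grows at least like $\beta^{-t}$, and the loss is infinite. The same holds with the signs reversed. So at each date either $\zeta_t=a_t=0$ or $\zeta_ta_t>0$.

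The identity $a_t=a_{t+1}+\zeta_{t+1}$ now shows that $a_t$ has constant sign, that $|a_t|$ is nonincreasing, and that $\sum|\zeta_t|<\infty$. Hence $u_t$, $x_t$ and $\pi_t=\sum_j\beta^ju_{t+j}$ are monotone and have the stated limits. ∎

GMMS simulate $\phi=1.5$, so their attractors are not optimal. The discrepancy can be traced to a sign. For $x<x^*$, condition (1), which is also theirs, gives

$$
(x^*-x_{t+1})^{2-\phi}=(x^*-x_t)^{2-\phi}+\frac{\lambda\phi}{\alpha\beta}\left[\pi_t-F(x_t)-\beta\pi^*\right].
$$

The system printed in their arXiv version has a minus sign before the last term.

### 2.2 The case: cubic curve

For the curve (3), define

$$
\Theta=\frac{\alpha(1-\beta)\mu^2}{\lambda^4},\qquad \Theta_c=2\left(1+\sqrt{2/3}\right)^3\approx11.99 .
$$

Let $s>0$ solve $s(2+3s)(1+s)^2=\Theta$, and put

$$
\hat x=\frac{\lambda s}{\mu},\qquad \hat u=\lambda\hat x^2+\mu\hat x^3,\qquad
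\Lambda=\frac{3(1+s)^2}{1+6s+6s^2},\qquad \bar N=\frac{k\hat u}{\pi^*}.
$$

The numbers $\Lambda-1$, $\frac23-s^2$ and $\Theta_c-\Theta$ have the same sign.

Call date $t$ a *boom* if $x_t>x^*+\hat x/2$, and *quiet* otherwise. The *boom sequence* $\sigma$ has $\sigma_t=1$ exactly at booms. The entropy of a path is $H(\sigma)$.

**Proposition 2.** *Fix $\alpha,\beta,\lambda,\mu,x^*$ and $\eta\in(0,\frac12)$. There is $\delta>0$ such that the following hold whenever $0<\pi^*<\delta$ and $0<\varepsilon<\delta\pi^*$.*

*(i) Every optimal path has infinitely many booms. Eventually $x_t-x^*$ is within $\eta\hat x$ of $\hat x$ at booms and of $0$ at quiet dates, and the gaps between booms lie between $(1-\eta)\bar N$ and $(1+\eta)\bar N$.*

*(ii) If $\Theta<\Theta_c$, optimal policy is chaotic:*

- *(a) For all $\pi_0$ outside a set of Hausdorff dimension less than one, every optimal path satisfies*
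$$H(\sigma)\ge(1-\eta)\frac{\log\Lambda}{\bar N}>0.$$
*The values of $\pi_0$ that admit an optimal path of zero entropy form a set of dimension zero.*
- *(b) Fix any optimal path. For all but countably many $\pi_0'$, every optimal path from $\pi_0'$ has a boom sequence that differs from that of the given path at infinitely many dates.*
- *(c) For each fixed $\varepsilon<\delta^2$, both assertions of (a) hold for Ramsey plans, with the target $\pi^*\in(\varepsilon/\delta,\delta)$ in place of $\pi_0$.*

*(iii) If $\Theta>\Theta_c$, every optimal path converges to a periodic path with one boom per cycle.*

The proof follows a single "pressure" variable, which builds up while inflation is below target and is released by a boom. It modifies the multiplier state of Marcet and Marimon (2019), and its sawtooth motion recalls inventories with concave ordering costs (Wagner and Whitin, 1958). Part (c) uses a transversality argument of the kind familiar from Jakobson (1981).

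*Proof.* Subtract $x^*$ from $x$, $\varepsilon x^*$ from $u$, and $k\varepsilon x^*$ from $\pi$. This reduces the problem to $x^*=0$, with inflation target $e=\pi^*-k\varepsilon x^*$.

Below, $C$ and $c$ denote positive constants that depend only on the fixed parameters. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly over the paths and dates considered. In particular, $e=\pi^*(1+o(1))$ and $\varepsilon=o(e)$.

**Step 1: the function $W$.** For $u\le0$ we have $W=\alpha u^2/(2\varepsilon^2)$. For $u=F(x)>0$,

$$
W'(u)=\frac{\alpha x}{\varepsilon+2\lambda x+3\mu x^2}<M:=\frac{\alpha}{2\lambda},\qquad
W''(u)=\frac{\alpha(\varepsilon-3\mu x^2)}{F'(x)^3}. \tag{6}
$$

So $W$ is $C^2$, $W'$ has the sign of $u$, and $W''$ has exactly one zero.

Let $W_0$ be the function on $[0,\infty)$ obtained with $\varepsilon=0$. There $W\le W_0$. As $\varepsilon\to0$, $W$ tends to $W_0$ locally uniformly on $[0,\infty)$, and locally in $C^2$ on $(0,\infty)$.

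Put $h=W+ku^2/2$ and $h_0=W_0+ku^2/2$. With $u=\lambda x^2+\mu x^3$,

$$
\frac{h_0(u)}{u}=\frac{\alpha}{2(\lambda+\mu x)}+\frac k2(\lambda x^2+\mu x^3).
$$

The right side is strictly convex in $x\ge0$ and equals $M$ at $0$. Its derivative vanishes at $\hat x$, by the definition of $s$. Let $\tau$ be its minimum value. Then

$$
k\hat u<h_0'(\hat u)=\tau<M,\qquad h_0(u)\ge\tau u\ \text{ with equality only at }0\text{ and }\hat u. \tag{7}
$$

Substituting in (6) with $\varepsilon=0$ gives

$$
W_0''(\hat u)=-k\omega,\qquad \omega=\frac{3(1+s)^2}{(2+3s)^2}=\frac{\Lambda}{1+\Lambda}. \tag{8}
$$

**Step 2: bounds along an optimal path.** Suppose that $m_t\le0$ and $\pi_t\ge e$. Then $u_t\le0$, so $\pi_{t+1}\ge\pi_t/\beta>e$, and $m_{t+1}<0$ by (1). By induction $\pi_{t+j}\ge\beta^{-j}e$, and the loss is infinite.

Hence $m_t\le0$ implies $\pi_t<e$, and so $m_{t-1}<m_t$. The dates with $m_t\le0$ therefore form an initial segment, on which $m_t$ increases. This segment is finite. Otherwise $m_t$ would converge, giving $\pi_t\to e$ and $u_t\to(1-\beta)e>0$. For a Ramsey plan the segment is empty, since $m_{-1}=0$.

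By (1) and (6), inflation is bounded, so $\pi_t=\sum_j\beta^ju_{t+j}$. From some date on,

$$
0<m_t<M,\qquad 0<u_t\le\pi_t\le B:=\max(M+1,\hat u).
$$

For a Ramsey plan these bounds hold from date $0$.

**Step 3: a global comparison.** Define the pressure $p_t=m_t+k\pi_t$. By (1),

$$
p_{t+1}=p_t+e-ku_t,\qquad m_t=p_{t+1}-e-k\beta\pi_{t+1},\qquad h'(u_t)=p_t-k\beta\pi_{t+1}. \tag{9}
$$

For a bounded sequence $v$ and $p\in\mathbb R$, let $\langle v\rangle=\sum\beta^jv_j$ and

$$
R(p,v)=\sum_{j\ge0}\beta^j\left[h(v_j)-q_jv_j\right],\qquad q_0=p,\quad q_{j+1}=q_j+e-kv_j .
$$

Clearly $R(p,v)=R(p',v)-(p-p')\langle v\rangle$.

Let $\Phi(p,\pi)=(p-e)\pi-k\beta\pi^2/2+ke^2/2$. If $u=\pi-\beta\pi'$ and $p'=p+e-ku$, expanding both sides shows that

$$
\tfrac12(\pi-e)^2+W(u)=h(u)-pu+\Phi(p,\pi)-\beta\Phi(p',\pi').
$$

Summing, the bounded path with controls $v$ has loss $R(p,v)+\Phi(p,\langle v\rangle)$, for every $p$.

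Put $R_t=R(p_t,(u_t,u_{t+1},\dots))$. We claim that, from some date on,

$$
R_t\le R(p_t,v)+e^2\qquad\text{for all }v\in[0,B]^{\mathbb N}. \tag{10}
$$

To see this, write the loss as

$$
\tfrac12(\pi_0-e)^2+\Psi(\pi_1)+\beta R(p_1,(u_1,u_2,\dots)),\qquad \Psi(y)=W(\pi_0-\beta y)+\beta\Phi(p_1,y).
$$

By (9), $\Psi'(\pi_1)=0$. Now replace the controls from date $t$ on by $v$, keeping $\pi_0$, $u_1,\dots,u_{t-1}$ and the number $p_1$ fixed, and letting $u_0$ adjust. Then $\pi_1$ changes by $\beta^{t-1}(\langle v\rangle-\pi_t)$. Optimality gives

$$
0\le\beta^t\left[R(p_t,v)-R_t\right]+O(\beta^{2t}).
$$

The last constant may depend on the path and on $\varepsilon$, but not on $t$ or $v$. This proves (10).

For a Ramsey plan, keep $u_0$ fixed as well and let $\pi_0$ move. The condition $m_{-1}=0$ reads

$$
p_0=e+k\beta\pi_0, \tag{11}
$$

so $\Phi(p_0,\cdot)$ is maximal at $\pi_0$. The change in loss is then at most $\beta^t[R(p_t,v)-R_t]$, and (10) holds from date $0$. Comparison with the path $\pi\equiv0$ also gives $(\pi_0-e)^2\le ke^2$, so $|p_0|\le Ce$.

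In (10), take for $v$ the zero sequence, then $(\hat u,0,0,\dots)$, and then the tail of the path from another sufficiently large date $t'$. This gives

$$
R_t\le e^2,\qquad R_t\le(\tau-p_t)\hat u+e^2,\qquad R_t\le R_{t'}-(p_t-p_{t'})\pi_{t'}+e^2. \tag{12}
$$

**Step 4: proof of (i).** Suppose that $ku_t\le2e$. The third inequality in (12) gives $R_{t+1}\ge R_t-Ce$. Hence

$$
R_t=h(u_t)-p_tu_t+\beta R_{t+1}\ge\beta R_t-Ce,
$$

so $R_t\ge-Ce$. The second inequality in (12) then gives $p_t\le\tau+C_1e$, for a constant $C_1$.

Thus pressure falls by more than $e$ whenever it exceeds $\tau+C_1e$, and it never rises by more than $e$. So $p_t\le\tau+(C_1+1)e$ from some date on. Call the dates from then on *late*. For a Ramsey plan every date is late.

At late dates, (7) gives $h(u_t)-p_tu_t\ge-o(1)$, and hence $R_{t+1}\ge-o(1)$. Since $R_t\le e^2$,

$$
\left[h_0(u_t)-\tau u_t\right]+(\tau-p_t)u_t\le o(1).
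$$

By (7), there are only two possibilities. At a boom, $u_t=\hat u+o(1)$ and $p_t=\tau+o(1)$. At a quiet date, $u_t=o(1)$.

At a quiet date we also have $x_t=o(1)$ and $m_t\le p_t\le\tau+o(1)$. Since $\tau<M$, (6) forces $x_t\le C\varepsilon$. Therefore

$$
u_t\le C\varepsilon^2\ \text{ at late quiet dates, and }\ W''\ge c/\varepsilon^2\ \text{ between any two such values.} \tag{13}
$$

Pressure thus rises by $e(1+o(1))$ at each late quiet date. It is bounded, so booms recur. A boom lowers it to $\tau-k\hat u+o(1)$, so every gap $N$ between late booms satisfies

$$
Ne=k\hat u+o(1). \tag{14}
$$

This proves (i). In the same way, the first boom date $t_1$ of a Ramsey plan satisfies $t_1e=\tau+o(1)$.

**Step 5: two paths with the same boom dates.** Take two optimal paths with the same $\varepsilon$ and with targets $e$ and $e'$, possibly equal. Suppose that both have consecutive late booms at $t$ and $t+N$. Put $E=(e-e')/e$, which is $o(1)$ by (14), and

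$$
P_j=p_j-p_j',\qquad Q_j=k(\pi_j-\pi_j'),\qquad X_j=(P_j,Q_j),\qquad D_j=k(u_j-u_j').
$$

By (9) and the mean value theorem,

$$
D_j=\rho_j(P_{j+1}-eE-\beta Q_{j+1}),\qquad P_j=P_{j+1}-eE+D_j,\qquad Q_j=\beta Q_{j+1}+D_j,
$$

where $\rho_j$ is the value of $k/W''$ at a point between $u_j$ and $u'_j$. At the boom, $\rho_t=-1/\omega+o(1)$ by (8). At the quiet dates, $0<\rho_j\le C\varepsilon^2$ by (13), so these $\rho_j$ sum to $o(1)$.

Let $S=|P_{t+N}|+|Q_{t+N}|+|E|$. At quiet dates,

$$
|P_j|+|Q_j|\le(1+2\rho_j)\left(|P_{j+1}|+|Q_{j+1}|+e|E|\right),
$$

so $|P_j|+|Q_j|\le CS$ throughout the gap. Using (14) and $\beta^{N-1}=o(1)$, we obtain

$$
P_{t+1}=P_{t+N}-k\hat uE+o(1)S,\qquad Q_{t+1}=o(1)S. \tag{15}
$$

Since $1-1/\omega=-1/\Lambda$, one more step gives

$$
X_t=-\left(P_{t+N}-k\hat uE\right)\left(\frac1\Lambda,\frac1\omega\right)+o(1)S. \tag{16}
$$

**Step 6: proof of (ii)(a) and (b).** Let $\Lambda>1$ and $E=0$. Put $\Lambda_1=\Lambda^{1-\eta/4}$, and use the norm $\|(P,Q)\|=\max(|P|,\omega|Q|/\Lambda)$. For small $\delta$, (16) gives

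$$
\|X_t\|\le\Lambda_1^{-1}\|X_{t+N}\|.
$$

Suppose that two paths have a late boom at $T$, and that their boom sequences agree for the next $n$ dates. States at late dates are bounded by a constant. By (14), the two states $(p_T,\pi_T)$ therefore differ by at most $C\exp(-\chi n)$, where

$$
\chi=(1-\eta/2)\frac{\log\Lambda}{\bar N}.
$$

So, among paths with a late boom at $T$, the state at $T$ is a $\chi$-Hölder function of $\sigma$. By (5), the states of those paths with $H(\sigma)<\theta$ form a set of dimension at most $\theta/\chi$.

We now return to date $0$. By (9), the state at $j+1$ determines $m_j$ affinely. The equation $W'(u_j)=m_j$ has at most two solutions. Each is locally Lipschitz in $m_j$, except at the maximum value of $W'$, where $u_j$ is a fixed number. Then $u_j$ determines the state at $j$ affinely. A backward step is thus covered by countably many Lipschitz maps, and it cannot raise Hausdorff dimension.

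Taking the union over $T$, the values of $\pi_0$ that admit an optimal path with $H(\sigma)<\theta$ form a set of dimension at most $\theta/\chi$. The choice $\theta=(1-\eta)\log\Lambda/\bar N$ and the limit $\theta\to0$ give (a).

If two boom sequences eventually agree, the same estimate shows that the two states coincide at some date. Each state has at most two predecessors, so only countably many initial values lead into a given path. This gives (b).

**Step 7: proof of (ii)(c).** Take two Ramsey plans, with targets $e$ and $e'$, whose first $n\ge2$ boom dates $t_1,\dots,t_n$ agree. Without its error term, (16) has the fixed point $EX^*$, where $X^*=(k\hat u/(1+\Lambda),\,k\hat u)$. Hence $Y_i=X_{t_i}-EX^*$ satisfies

$$
\|Y_i\|\le\Lambda_1^{-1}\|Y_{i+1}\|+o(1)|E|,\qquad\text{and so}\qquad \|Y_1\|\le C\Lambda_1^{-n}+o(1)|E|.
$$

Next, apply the argument for (15) to the quiet dates before $t_1$, where $t_1e=\tau+o(1)$. With $S=|P_{t_1}|+|Q_{t_1}|+|E|$, it gives

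$$
P_0=P_{t_1}-\tau E+o(1)S,\qquad Q_0=o(1)S.
$$

By (11), $P_0=eE+\beta Q_0$, so $P_{t_1}=\tau E+o(1)S$. Comparing this with the bound on $Y_1$,

$$
\left(\tau-\frac{k\hat u}{1+\Lambda}\right)|E|\le C\Lambda_1^{-n}+o(1)|E|.
$$

The bracket is positive by (7). Therefore $|E|\le C\Lambda_1^{-n}$.

Cover the range of targets by countably many intervals on which $\bar N$ is as nearly constant as we wish. On each, the target is a Hölder function of the boom sequence, with exponent as close to $\chi$ as we wish. Now (5) gives (c), as in Step 6.

**Step 8: proof of (iii).** Add the third inequality in (12) to its counterpart with $t$ and $t'$ exchanged:

$$
(p_t-p_{t'})(\pi_t-\pi_{t'})\ge-2e^2.
$$

By Step 4, inflation is $\hat u+o(1)$ at late booms and at most $\beta\hat u+o(1)$ at late quiet dates. So the pressure at any late quiet date exceeds that at any late boom by at most $Ce^2$.

Every late boom after the first follows a late quiet date, and pressure rises by at most $e$ in a period. The pressures at these booms $t_1<t_2<\cdots$ therefore lie in an interval of length $e+Ce^2$. Write

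$$
p_{t_i}=\hat p+ey_i,\qquad 0\le y_i\le1+o(1),\qquad N_i=t_{i+1}-t_i .
$$

By (13) and (14), $\pi_{t_i+1}\le C(\varepsilon^2+\beta^{N_i})=o(e)$. Hence $h'(u_{t_i})=p_{t_i}+o(e)$ by (9). Between boom values, $h''=k/(1+\Lambda)+o(1)$ by (8), so

$$
ku_{t_i}=\text{const}+(1+\Lambda)ey_i+o(e).
$$

The quiet controls in a gap sum to at most $C\varepsilon^2/e=o(e)$. The first equation in (9) now gives, for some $c_0$ independent of $i$,

$$
y_{i+1}=-\Lambda y_i+N_i+c_0+o(1). \tag{17}
$$

Let $\Lambda<1$. By (17),

$$
N_{i+1}-N_i=y_{i+2}-(1-\Lambda)y_{i+1}-\Lambda y_i+o(1).
$$

If $N_{i+1}>N_i$, then $y_i$ and $y_{i+1}$ are both $o(1)$, so $N_i+c_0=o(1)$. If $N_{i+1}<N_i$, then both are $1+o(1)$, so $N_i+c_0=1+\Lambda+o(1)$. Since $\Lambda$ is not an integer, these two events cannot both occur along one path. Hence $N_i$ is monotone. Being bounded, it is eventually a constant $N$.

Finally, apply (16) with $E=0$ to the path and its shift by $N$. For large $i$, put $A_i=\sup_{j\ge i}|P_{t_j}|$. The second coordinate of (16) gives $\sup_{j\ge i}|Q_{t_j}|\le CA_i$. The first coordinate then gives $A_{i+1}\le(\Lambda+o(1))A_i$. With the bound inside gaps from Step 5, it follows that $\pi_{t+N}-\pi_t\to0$ geometrically. This proves (iii). ∎

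Equation (17) holds for every $\Lambda$ and displays the mechanism. Because time is discrete, pressure overshoots the level that triggers a boom. A larger overshoot calls for a larger boom, and the concavity of $W$ makes the Bank overcorrect. Up to a small error, successive overshoots follow the map $y\mapsto-\Lambda y+c_0\pmod1$.

All the estimates are locally uniform in $\alpha,\beta,\lambda,\mu,x^*$ when $\Theta\ne\Theta_c$, so each regime occurs on an open set of parameters. With the GMMS values $\alpha=0.1$ and $\beta=0.99$, the condition $\Theta<\Theta_c$ holds whenever $\mu\le109\lambda^2$.

### 2.3 The case: small perturbations of the power curve

The booms in Proposition 2 are far apart. The next result gives rapid fluctuations and needs no small target. It applies to the linear curve and to the calibration of GMMS.

**Proposition 3.** *Let $F_b$ be the curve (2) with $1\le\phi<2$, and take any parameters for which $\bar x\ne x^*$. Let $f:[0,1]\to[0,1]$ be $C^\infty$, let $y_0\in[0,1]$, and let $\eta>0$. There is a Phillips curve $F$ with the following properties.*

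*(i) Away from $x^*$, $F$ is $C^\infty$, $|F'-F_b'|\le\eta F_b'$ and $(x-x^*)F''\ge0$. If $\phi=1$, then $F$ is $C^\infty$ everywhere, and it is convex if $\bar x>x^*$ and concave if $\bar x<x^*$.*

*(ii) From every $\pi_0$ the optimal path is unique, and it satisfies $\pi_{t+1}=g(\pi_t)$ for a continuous map $g$. On some interval, $g^3$ is smoothly conjugate to $f$.*

*(iii) The Ramsey plan is unique, and it passes through the point that corresponds to $f(y_0)$.*

The idea of starting from the desired dynamics is due to Boldrin and Montrucchio (1986). They choose a return function of two variables. Here only the one-variable function $F$ is free.

*Proof.* Symbols from Section 2.2 are free for reuse. The values $\bar x$ and $\bar m$ refer to $F_b$, and $\bar m\neq0$.

**Step 1: a model map.** Fix $\gamma\in(1,1/\beta)$. Let $a>0$ be small and put $b=\gamma/a$. Choose $a_0\in(0,a)$ with $1+1/a_0<b$, and let $c_0=0$, $c_1=1$, $c_2=1+a_0$.

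The assignment $c_0\mapsto c_1\mapsto c_2\mapsto c_0$ has secant slopes $a_0$ and $-1-1/a_0$. So it has a smooth interpolant with slopes in $(-b,a)$ that is constant near each $c_j$ and on each side of $[c_0,c_2]$.

For small $a$ there are also smooth, compactly supported functions $\psi_j$, with slopes in $(-b,a)$, such that

$$
\psi_0=a^2f\ \text{ on }[0,1],\qquad \psi_1(y)=\psi_2(y)=-y/a\ \text{ on }[-1,1].
$$

Add the three terms $\theta\psi_j((\cdot-c_j)/\theta)$ to the interpolant, with $\theta>0$ so small that their supports lie in the flat parts. The result $G_0$ has slopes in $(-b,a)$, and

$$
G_0^3(c_0+\theta y)=c_0+\theta f(y),\qquad 0\le y\le1. \tag{18}
$$

Put $Z_0=\mathrm{id}-G_0$ and $U_0=Z_0-\beta Z_0\circ G_0$. Then $Z_0'\ge1-a$ and

$$
U_0'=1-G_0'-\beta G_0'\,(1-G_0'\circ G_0)\ge1-(1+\beta)a-\beta\gamma>0.
$$

The function $w=(G_0\circ U_0^{-1})'$ is smooth with compact support, and $w\le a/(1-(1+\beta)a-\beta\gamma)$. We take $a$ so small that $\sup w<\alpha/F_b'(\bar x)^2$.

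**Step 2: the curve.** Choose $r$ so that $\operatorname{supp}w\subset(-r,r)$ and so that $I=U_0^{-1}([-r,r])$ contains $G_0(\mathbb R)$ in its interior. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-r,r]$ and supported in $(-2r,2r)$. For small $\kappa>0$, solve

$$
W''=w(v)+(1-\chi(v))\,(2-\phi)\frac{W'^2}{2W},\qquad v=\frac{u-\bar u}{\kappa}\in[-2r,2r]. \tag{19}
$$

Take the initial data from $F_b$, at the point of this window nearest to $u=0$. Since $\bar x\ne x^*$, the right side is bounded near these data, uniformly in $\kappa$. So the solution exists on the whole window, and $W$ and $W'$ stay within $O(\kappa)$ of their nonzero steady-state values.

Define $F$ on the window by $x=x^*+\operatorname{sgn}(\bar x-x^*)\sqrt{2W/\alpha}$. Near the ends of the window, (4) turns (19) into $(x-x^*)F''=(\phi-1)F'$. So $F$ continues smoothly, on each side, as a curve

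$$
A+\lambda'\operatorname{sgn}(x-x^*)|x-x^*|^\phi,\qquad \lambda'=\lambda+O(\kappa).
$$

The choice of initial data gives $F(0)=0$.

By (4), the inequality $(x-x^*)F''\ge0$ is equivalent to $W''\le\alpha/F'^2=W'^2/(2W)$. This follows from the bound on $w$ and from $\phi\ge1$. Thus (i) holds for all small $\kappa$.

We also have $W(u)\le C(1+u^2)$. On each half-line $\pm(u-\bar u)\ge r\kappa$, $W'$ is nondecreasing and tends to $\pm\infty$.

**Step 3: a global map.** We construct a continuous $G:\mathbb R\to\mathbb R$ such that

$$
Z=\mathrm{id}-G\ \text{ and }\ U=\bar u+Z-\beta Z\circ G\ \text{ are increasing homeomorphisms},\qquad W'\circ U=G. \tag{20}
$$

For $|v|\le r$, (19) gives $W'(u)=\bar n+\kappa G_0(U_0^{-1}(v))$, with a constant $\bar n=\bar m+O(\kappa)$. On $[n_-,n_+]=\bar n+\kappa I$, put

$$
G(n)=\bar n+\kappa G_0\big((n-\bar n)/\kappa\big).
$$

This interval is invariant, $W'\circ U=G$ holds on it, and $Z(n_-)<0<Z(n_+)$.

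Suppose that $G$ has been defined up to some $y\ge n_+$, with $Z$ increasing. For those $u\ge\bar u+r\kappa$ with $W'(u)\le y$, put

$$
\Gamma(u)=u-\bar u+W'(u)+\beta Z(W'(u)),\qquad G(\Gamma(u))=W'(u).
$$

The function $\Gamma$ is continuous and strictly increasing, and it starts at $n_+$. Moreover, $Z(\Gamma(u))=u-\bar u+\beta Z(W'(u))$ is strictly increasing, and $U(\Gamma(u))=u$. At the largest admissible $u$ we have $\Gamma(u)\ge y+Z(n_+)$, so the domain of $G$ grows by at least a fixed amount. Repeating this, and doing the same on the left, gives (20).

For $n>n_+$ we have $G(n_+)\le G(n)\le n-Z(n_+)$, and symmetric bounds hold for $n<n_-$. So every orbit of $G$ enters $[n_-,n_+]$ and is bounded.

**Step 4: global optimality.** Let $V$ be a primitive of $Z^{-1}$. It is strictly convex and bounded below. Define

$$
\Delta(\zeta,u)=\tfrac12\zeta^2+W(u)+\beta V(\zeta')-V(\zeta),\qquad \zeta'=(\zeta+\bar u-u)/\beta .
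$$

At $\zeta=Z(n)$ we have $\partial_\zeta\Delta=V'(\zeta')-G(n)$. This has the sign of $\zeta'-Z(G(n))=(U(n)-u)/\beta$. So $\Delta(\cdot,u)$ has its unique global minimum at $Z(U^{-1}(u))$.

At that point $\partial_u\Delta=W'(u)-G(n)=0$. The minimizer is continuous in $u$, so by the envelope theorem the minimum value does not depend on $u$. Adding a constant to $V$ makes it zero. Then $\Delta(Z(n),u)\ge0$, with equality exactly when $u=U(n)$.

Taking $\zeta'=0$ shows that $V(\zeta)\le C(1+\zeta^2)$. Hence $\beta^tV(\zeta_t)\to0$ along every path of finite loss, where $\zeta_t=\pi_t-\pi^*$. Summing,

$$
L=V(\zeta_0)+\sum_t\beta^t\Delta(\zeta_t,u_t).
$$

The unique optimal path is therefore $\zeta_t=Z(n_t)$ with $n_{t+1}=G(n_t)$. Since $Z$ is a smooth diffeomorphism on $[n_-,n_+]$, (18) gives (ii). The unique Ramsey plan minimizes $V$, so it has $n_0=0$ and $n_t=m_{t-1}$.

**Step 5: the Ramsey plan.** The function $W$ depends continuously on $\kappa\ge0$, locally uniformly, where $\kappa=0$ stands for $F_b$. The Ramsey plan is then continuous in $\kappa$, date by date. Indeed, if $\kappa_j\to\kappa$, the corresponding plans have bounded losses, so every subsequence has a pointwise limit point. By Fatou's lemma and comparison with the bounded plan for $\kappa$, that limit point is optimal for $\kappa$, and uniqueness identifies it.

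Hence $\nu_t(\kappa)=(n_t-\bar n)/\kappa$ is continuous for $\kappa>0$. Suppose that $\bar m>0$. At $\kappa=0$, the proof of Proposition 1, started from $m_{-1}=0$, gives $n_t<\bar m$ for every $t$. So $\nu_t(\kappa)\to-\infty$ as $\kappa\to0$.

Let $\nu^*=c_0+\theta y_0$, so that $Z_0(\nu^*)<0$. For a fixed small $\kappa_0$, the orbit $\nu_t(\kappa_0)$ rises by at least a fixed amount at each date with $\nu_t\le\nu^*$. So $\nu_t(\kappa_0)>\nu^*$ for some $t$. By the intermediate value theorem, $\nu_t(\kappa)=\nu^*$ for some $\kappa\in(0,\kappa_0)$, and (18) gives (iii).

If $\bar m<0$, reverse the inequalities and use $G_0^2(\nu^*)$, at which $Z_0>0$. ∎

For $f(y)=4y(1-y)$, the optimal policy has a cycle of period three and an absolutely continuous ergodic measure of entropy $\frac13\log2$. A typical $y_0$ makes the Ramsey plan equidistribute for that measure. Other choices of $f$ give arbitrarily large entropy, also at $\beta=0.99$.

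This depends on the nonconvexity in (4). In strictly concave one-dimensional maximization problems, period three requires $\beta<0.382$ (Mitra, 1996). Under strong concavity, entropy is at most $\log(1/\beta)$ (Montrucchio and Sorger, 1996).

## 3 Conclusions

The thesis of GMMS, that a nonlinear Phillips curve can make optimal monetary policy chaotic, is correct, although their example does not show it. We have proved that: (i) their power curves with $\phi<2$ lead to monotone convergence; (ii) a convex cubic curve, with a small linear term and a small target, leads to chaos when $\alpha(1-\beta)\mu^2/\lambda^4<2(1+\sqrt{2/3})^3$ and to cycles when the inequality is reversed; (iii) curves arbitrarily close to the linear one can produce any smooth interval dynamics.

These results are qualitative. Proposition 2 gives no numerical value for $\delta$. In Proposition 3 the fluctuations shrink with the perturbation, and we do not claim that they are robust. We have not treated $\Theta=\Theta_c$, power curves with $\phi\ge2$, or a lower bound on the interest rate. Like GMMS, we allow only deterministic plans, and in nonconvex problems lotteries can do better (Shen et al., 2025).
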